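\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Absolute indecomposability over $\mathbb{F}_1$ via stable subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinau proved that an indecomposable quiver representation over $\bF_1$ stays indecomposable over every field if and only if its tensor square has a single covering component. We give a short proof that needs no description of homomorphism spaces and no Perron--Frobenius theory. If there is a single covering component, then taking images and preimages under the arrows makes all endomorphisms triangular. If there are several, then averaging gives a non-trivial idempotent over $\bC$. We also shorten the proof that indecomposable representations of finite nice length are absolutely indecomposable.
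\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

String modules and permutation modules have bases on which the arrows of a quiver act by partial injections. Szczesny \cite{Sz} treats such a basis as an object in its own right, a quiver representation $V$ over $\bF_1$. Its linear span over a field $K$ is the scalar extension $V^K$. Jun and Sistko \cite{JS1,JS2} record $V$ in a coloured graph $\Gamma_V$, which is connected precisely when $V$ is indecomposable. Connectedness does not force $V^K$ to be indecomposable. When $V^K$ is indecomposable for every field $K$, one calls $V$ \emph{absolutely indecomposable}.

Kleinau showed that this property can be read off from the components of $\Gamma_{V\otimes V}$ that cover $\Gamma_V$ under both projections. Our aim is a simpler proof of his theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{Kl}}]\label{intro:main}
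For an indecomposable $\bF_1$-representation $V$ of a finite quiver, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $V^K$ is indecomposable for every field $K$;
\item $V^\bC$ is indecomposable;
\item the number of covering components of $\Gamma_{V\otimes V}$ is one.
\end{enumerate}
\end{Theorem}

The proof in \cite{Kl}, which is the only earlier one we know, begins by constructing a basis of each homomorphism space between scalar extensions, extending work of Crawley-Boevey \cite{CB} and Krause \cite{Kr}. It then establishes several criteria for a basis element to come from a covering component. These show that under (iii) the non-identity basis elements span a space of nilpotent endomorphisms. The implication (ii)$\Rightarrow$(iii) uses the Perron--Frobenius theorem.

We do not compute any endomorphism ring. Condition (iii) says that any two basis vectors can be told apart by some word in the arrows and their partial inverses, in the sense that the word kills just one of them. If (iii) fails, we average over indistinguishable basis vectors and get a non-trivial idempotent. If (iii) holds, we use that images and preimages under arrows preserve two properties of a subspace: being spanned by basis vectors, and being invariant under all endomorphisms. This gives enough invariant subspaces to make every endomorphism triangular, and connectedness makes the diagonal constant.

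The ingredients have well-known ancestors. Iterated images and preimages are the basis of the functorial filtration method of Gelfand and Ponomarev \cite{GP} and Ringel \cite{Ri}. Indistinguishability by words is the Nerode equivalence of automata theory \cite{Ne}. The averaging operator is the usual projection attached to an equitable partition, see \cite[Chapter 9]{GR}. The computation of the diagonal is a special case of \cite[Lemma 4.3]{Kl}. What we add is the observation that these suffice for Theorem \ref{intro:main}. No result from these sources is assumed in the proof.

The same point of view gives a quick proof of Kleinau's second theorem, which settled a question from \cite{JS2}.

\begin{Theorem}[{\cite[Theorem 1.2]{Kl}}]\label{intro:nice}
Every indecomposable $\bF_1$-representation of finite nice length is absolutely indecomposable.
\end{Theorem}

Section 2 fixes notation and Section 3 restates condition (iii) in terms of words. Theorem \ref{intro:main} is proved in Section 4 and Theorem \ref{intro:nice} in Section 5.

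\section{Quiver representations over \texorpdfstring{$\bF_1$}{F1}}

The objects in this section are those of \cite{Sz,JS1,Kl}. Throughout, $Q$ is a finite quiver.

\begin{Definition}
An \emph{$\bF_1$-vector space} is a finite set $X$ with a distinguished element $0$, and a \emph{subspace} is a subset containing $0$. A map $a$ between $\bF_1$-vector spaces is \emph{linear} if $a0=0$ and $ax=ay\neq0$ implies $x=y$. Its \emph{dual} $a^t$ sends $ax$ to $x$ whenever $ax\neq 0$, and sends everything else to $0$.

For a field $K$, the \emph{scalar extension} $X^K$ is the $K$-vector space with basis $X\setminus\{0\}$. We identify $0\in X$ with the zero vector, and use the symbol $a$ also for the $K$-linear extension of $a$.
\end{Definition}

For subspaces $U,U'$ of $X$ and a linear map $a\colon X\to X$ we have
\begin{equation}\label{eq:extension}
U^K\cap U'^K=(U\cap U')^K,\qquad a(U^K)=a(U)^K,\qquad a^{-1}(U^K)=a^{-1}(U)^K.
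\end{equation}
The first two identities are clear. The third holds because $a$ sends the basis vectors outside $a^{-1}(U)$ to pairwise different basis vectors outside $U$.

\begin{Definition}
An \emph{$\bF_1$-representation} $V$ of $Q$ consists of an $\bF_1$-vector space $V_i$ for each vertex $i$ and a linear map $V_\alpha\colon V_i\to V_j$ for each arrow $\alpha\colon i\to j$. Extending scalars in all of them gives a representation $V^K$ of $Q$ over $K$.
\end{Definition}

Given $V$, we always write $X$ for the disjoint union of the $V_i$ with their zeros identified. Extending by zero, we regard each $V_\alpha$ as a linear map $\alpha\colon X\to X$, and the identity of each $V_i$ as a linear map $\varepsilon_i\colon X\to X$. We call the $\alpha$ and the $\varepsilon_i$ the \emph{structure maps}. An endomorphism of $V^K$ is then a $K$-linear map $X^K\to X^K$ that commutes with all structure maps. A non-zero $V^K$ is indecomposable exactly when its only idempotent endomorphisms are $0$ and the identity.

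\begin{Definition}
The \emph{coefficient quiver} $\Gamma_V$ has vertex set $X\setminus\{0\}$ and an arrow $x\to\alpha x$ of colour $\alpha$ whenever $\alpha x\neq0$. The vertices of $\Gamma_{V\otimes V}$ are the pairs $(x,y)$ of non-zero elements of a common $V_i$. It has an arrow $(x,y)\to(\alpha x,\alpha y)$ of colour $\alpha$ whenever $\alpha x$ and $\alpha y$ are both non-zero.
\end{Definition}

Direct sums over $\bF_1$ are disjoint unions of coefficient quivers. Thus $V$ is indecomposable if and only if $\Gamma_V$ is non-empty and connected.

\section{Covering components}

\begin{Definition}[{\cite[Section 5]{Kl}}]
A morphism of quivers $\pi\colon C\to\Gamma$ is a \emph{covering} if, for each vertex $p$ of $C$, it maps the arrows leaving $p$ bijectively to those leaving $\pi(p)$, and likewise for entering arrows. A \emph{covering component} is a connected component $C$ of $\Gamma_{V\otimes V}$ for which both projections $C\to\Gamma_V$ are coverings.
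\end{Definition}

\begin{Definition}
A \emph{letter} is a structure map or the dual of one. A \emph{word} is a composite of letters, the empty composite being the identity of $X$. For $x,y\in X$ we write $x\sim y$ if
\[wx=0\iff wy=0\qquad\text{for every word }w.\]
We call $V$ \emph{reduced} if $x\sim y$ implies $x=y$.
\end{Definition}

This is an equivalence relation in which $\{0\}$ is a class. Moreover $x\sim y$ implies $wx\sim wy$ for every word $w$.

\begin{Lemma}\label{cover:words}
Two non-zero elements $x,y\in X$ satisfy $x\sim y$ if and only if $(x,y)$ is a vertex of a covering component. In particular, an indecomposable $V$ is reduced if and only if $\Gamma_{V\otimes V}$ has a single covering component.
\end{Lemma}

\begin{proof}
If $x\sim y$, the letters $\varepsilon_i$ show that $x$ and $y$ lie in the same $V_i$. So we may assume that $(x,y)$ is a vertex of $\Gamma_{V\otimes V}$. Let $C$ be its component. The vertices of $C$ are the pairs $(wx,wy)$ with both entries non-zero.

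At most one arrow of colour $\alpha$ leaves a vertex $u$ of $\Gamma_V$, and there is one exactly when $\alpha u\neq0$. The same holds for entering arrows with $\alpha^t$ in place of $\alpha$. Hence $C$ is a covering component if and only if, at every vertex $(u,v)$ of $C$, each letter kills both or neither of $u$ and $v$. This certainly holds if $x\sim y$. Conversely, if it holds, induction on the length of $w$ shows that $(wx,wy)$ is always $(0,0)$ or a vertex of $C$, so $x\sim y$.

If $V$ is indecomposable, the pairs $(x,x)$ form one covering component. By the above there is another one exactly when $x\sim y$ for some $x\neq y$.
\end{proof}

\section{Absolutely indecomposable representations}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Trivially (i) implies (ii). By Lemma \ref{cover:words}, condition (iii) means that $V$ is reduced. So (ii)$\Rightarrow$(iii) follows from Proposition \ref{abs:average} below, and (iii)$\Rightarrow$(i) from Proposition \ref{abs:triangular}.
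\end{proof}

\begin{Proposition}\label{abs:average}
If $V$ is not reduced, then $V^\bC$ is decomposable.
\end{Proposition}

\begin{proof}
Write $[x]$ for the $\sim$-class of $x$, and define a $\bC$-linear map on $X^\bC$ by
\[e(x)=\frac{1}{|[x]|}\sum_{y\in[x]}y\qquad(x\in X).\]
A structure map $a$ either kills all of $[x]$ or maps it bijectively onto $[ax]$, with inverse $a^t$. In both cases $ae(x)=e(ax)$. So $e$ is an endomorphism of $V^\bC$. It is idempotent and non-zero. It is not the identity, because $e(x)=e(y)$ whenever $x\sim y$.
\end{proof}

\begin{Proposition}\label{abs:triangular}
Let $V$ be indecomposable and reduced, and let $K$ be a field. The basis $X\setminus\{0\}$ can be ordered so that every endomorphism of $V^K$ is triangular with constant diagonal. In particular, $V^K$ is indecomposable.
\end{Proposition}

\begin{proof}
Call a subspace $U\subseteq X$ \emph{stable} if every endomorphism of $V^K$ maps $U^K$ into itself. The subspaces $\{0\}$ and $X$ are stable. By \eqref{eq:extension}, intersections of stable subspaces are stable. So are their images and preimages under structure maps, since these maps commute with all endomorphisms.

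Write $x\equiv y$ if $x$ and $y$ belong to the same stable subspaces. For a structure map $a$ and a stable subspace $U$ we have
\begin{align*}
ax\in U&\iff x\in a^{-1}(U),\\
a^tx\in U&\iff x\in a(U)\ \text{ or }\ x\notin a(X).
\end{align*}
All subspaces on the right are stable. Hence $x\equiv y$ implies $wx\equiv wy$ for every letter $w$, and therefore for every word $w$. As $\{0\}$ is stable, this gives $x\sim y$, and so $x=y$.

Let $U_x$ be the smallest stable subspace containing $x$. We have just shown that $U_x=U_y$ only if $x=y$. Thus $U_y\subsetneq U_x$ for every $y\in U_x$ other than $x$. Order the basis by increasing $|U_x|$, breaking ties arbitrarily. Every endomorphism $f$ satisfies $f(x)\in U_x^K$, so it is triangular.

Let $\lambda_x$ be the coefficient of $x$ in $f(x)$. If $\alpha x\neq0$, then $x$ is the only element of $X$ that $\alpha$ sends to $\alpha x$. Comparing the coefficients of $\alpha x$ in $f(\alpha x)=\alpha f(x)$ gives $\lambda_{\alpha x}=\lambda_x$. Since $\Gamma_V$ is connected, the diagonal of $f$ is constant. So $f$ has only one eigenvalue, and if $f$ is idempotent it is $0$ or the identity.
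\end{proof}

This completes the proof of Theorem \ref{intro:main}. We illustrate its two halves.

\begin{Example}
Let $Q$ have one vertex and two loops $\alpha,\beta$, let $X=\{0,x,y\}$, and let $\beta$ exchange $x$ and $y$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is the identity, then $x\sim y$, and $e$ projects onto the line spanned by $x+y$. In characteristic $2$ the map $\beta$ is a single Jordan block and $V^K$ is indecomposable. So $\bC$ cannot be replaced by an arbitrary field in Theorem \ref{intro:main}, although our proof works for any field of characteristic $0$ or greater than $\dim V^K$.
\item If $\alpha y=x$ and $\alpha x=0$, as in \cite[Example 7.5]{Kl}, then $V$ is reduced. The stable subspace $\alpha^{-1}(0)=\{0,x\}$ makes all endomorphisms triangular, over any field.
\end{enumerate}
\end{Example}

\begin{Remark}
Let $V$ be indecomposable, and let $\Gamma_V$ have $n$ vertices and $m$ arrows. View $\Gamma_V$ as a deterministic automaton with the letters as partial transitions, every state accepting, and any initial state. It has $2m+n$ transitions, and it is minimal exactly when $V$ is reduced. Valmari and Lehtinen \cite{VL} minimise an automaton with $n$ states and $k$ defined transitions in time $O(k\log n)$. As $n\leq m+1$, absolute indecomposability can be decided in time $O(m\log m)$. The bound in \cite[Corollary 6.8]{Kl} is $O(m^2)$.
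\end{Remark}

\section{Representations with finite nice length}

The following notion comes from the study of Euler characteristics of quiver Grassmannians in \cite{JS2}.

\begin{Definition}
A sequence of maps $\partial_0,\dots,\partial_n\colon X\setminus\{0\}\to\bZ$ is \emph{nice} if the following holds for each $0\leq r\leq n$. Whenever $u\to\alpha u$ and $v\to\alpha v$ are arrows of $\Gamma_V$ of the same colour, with $\partial_i(u)=\partial_i(v)$ and $\partial_i(\alpha u)=\partial_i(\alpha v)$ for all $i<r$, we have
\begin{equation}\label{eq:nice}
\partial_r(u)-\partial_r(v)=\partial_r(\alpha u)-\partial_r(\alpha v).
\end{equation}
We say that $V$ has \emph{finite nice length} if the maps of some nice sequence jointly separate the vertices of $\Gamma_V$.
\end{Definition}

\begin{Proposition}\label{nice:constant}
Let $V$ be indecomposable and let $\partial_0,\dots,\partial_n$ be nice. If $x\sim y$ are non-zero, then $\partial_r(x)=\partial_r(y)$ for all $r$.
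\end{Proposition}

\begin{proof}
We use induction on $r$. By Lemma \ref{cover:words} and the induction hypothesis, which is empty for $r=0$, equation \eqref{eq:nice} holds for each arrow $(u,v)\to(\alpha u,\alpha v)$ of a covering component. So $\partial_r(u)-\partial_r(v)$ is constant on every covering component.

Choose a vertex $z$ of $\Gamma_V$ at which $\partial_r$ is maximal. By connectedness there is a word $w$ with $wx=z$. Then $(x,y)$ and $(z,wy)$ lie in the same covering component, and so
\[\partial_r(x)-\partial_r(y)=\partial_r(z)-\partial_r(wy)\geq0.\]
Exchanging $x$ and $y$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:nice}]
By Proposition \ref{nice:constant}, an indecomposable representation of finite nice length is reduced. Now apply Proposition \ref{abs:triangular}.
\end{proof}

\end{document}
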